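\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[a4paper,hmargin=29mm,vmargin=27mm]{geometry}
\usepackage{enumitem,tikz-cd}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Sp}{\mathcal S}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bS}{\mathbf S}
\newcommand{\bW}{\mathbf W}
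\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\sd}{sd}
\title[Arithmeticity and decidability for diagrams]{Arithmeticity and decidability for diagrams of spaces, compact Lie group actions and stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that three integral consequences of Sullivan's rational homotopy theory hold for diagrams of spaces over an arbitrary finite category, relative to a base diagram: arithmeticity of automorphism groups, finiteness of the genus, and algorithmic classification. We deduce them for actions of every compact Lie group $G$. In particular, if the fixed-point components of a finite $G$-complex are virtually nilpotent, its group of equivariant self-equivalences has an arithmetic subgroup of finite index, and equivariant homotopy equivalence of such complexes is decidable. Both statements also hold for compact conically stratified polyhedra with virtually nilpotent strata and homotopy links.
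\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
The homotopy classes of self-equivalences of a space $X$ form a group $\E(X)$. If $X$ is a simply connected finite complex, its minimal Sullivan model shows that $\E(X_\Q)$ is the group of rational points of a linear algebraic group. For example, this group is $\GL_2(\Q)$ for $X=S^3\times S^3$. Three classical theorems turn this rational information into statements about $X$ itself.
\begin{enumerate}
\item The homomorphism $\E(X)\to\E(X_\Q)$ has finite kernel and arithmetic image. In particular, $\E(X)$ is finitely presented \cite{Sullivan77,Wilkerson76}.
\item Only finitely many such homotopy types have the same $p$-completions as $X$ at all primes \cite{Wilkerson76}.
\item An algorithm decides whether two simply connected finite complexes are homotopy equivalent \cite{NW99}.
\end{enumerate}
These theorems are a principal reason for constructing rational models of spaces with additional structure.

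For a finite group $G$, a $G$-space is described by its diagram of fixed-point sets. Triantafillou constructed minimal models of these diagrams \cite{Triantafillou82}, and the resulting arithmeticity and finiteness theory is developed in \cite{RT91,Triantafillou99}. Algebraic models for the circle and for abelian compact Lie groups are due to Scull and Mandell--Scull \cite{Scull02,MandellScull02}. Golub recently constructed minimal models over finite EI-categories on which tensor products of injectives are injective \cite{Golub26}. He used them to compute rational automorphism groups of squares, and proposed a rational theory of stratified spaces based on the subdivision of a poset. Beyond finite group actions, arithmeticity has been established for particular shapes, such as pairs and triads \cite{EspicSaleh,Kupers22}. Virtually nilpotent spaces are treated in \cite{DDK81}. On the algorithmic side, Filakovsk\'y and Vok\v{r}\'inek compute homotopy classes of maps of diagrams in a stable range \cite{FV23}.

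Our main result is that \emph{all three theorems hold for diagrams over an arbitrary finite category, relative to a base diagram} (Theorems~\ref{thm:arithmetic}, \ref{thm:genus} and~\ref{thm:decidable}). The category need not be EI, and no tensor condition is imposed. For arithmeticity and decidability, the spaces may be disconnected or empty, no basepoints are needed, and the components need only be virtually nilpotent.

The relative form allows us to pass to groups of positive dimension. \emph{For every compact Lie group $G$, abelian or not, the equivariant self-equivalences of a finite $G$-complex with virtually nilpotent fixed-point components form a group with an arithmetic subgroup of finite index, and an algorithm decides whether two such complexes are $G$-homotopy equivalent} (Theorem~\ref{thm:groups}). The same conclusions hold for conically stratified polyhedra (Theorem~\ref{thm:stratified}). To our knowledge, arithmeticity is new for groups of positive dimension and for general stratified spaces, and decidability is new even for finite groups.

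The induction over a Postnikov tower comes from Sullivan and Wilkerson. The use of the Grunewald--Segal algorithms \cite{GS80} comes from Nabutovsky and Weinberger. Varying the coefficient ring to obtain an algebraic structure is also a familiar idea; compare \cite{BlockLazarev05}. We combine these ideas without choosing a minimal model. We apply polynomial forms to an entire principal tower and obtain representability of its automorphism functor from the Yoneda lemma (Section~\ref{sec:algebraic}). The algorithm never computes this algebraic group. It carries only generators, and uses arithmeticity to prove that it terminates (Section~\ref{sec:algorithm}). Finally, a theorem from stratified homotopy theory \cite{Haine23} replaces the topological orbit category by a base diagram on a finite poset (Section~\ref{sec:examples}).

Diagrams are covariant. Mapping spaces, fibres and pushouts are understood in the homotopical sense, except in the explicit simplicial constructions of Section~\ref{sec:algorithm}. A map is $n$-connected if its fibres are $(n-1)$-connected. We prove no complexity bound for the algorithm.

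\section{Arithmetic groups}\label{sec:linear}
\subsection{Conventions and permanence properties}
An \emph{algebraic group} is an affine group scheme of finite type over $\Q$. A \emph{vector group} is one of the form $A\mapsto V\otimes A$. For $\bG\subset\GL_m$, a subgroup of $\bG(\Q)$ is \emph{arithmetic} if it is commensurable with $\bG(\Z)=\bG(\Q)\cap\GL_m(\Z)$. Arithmetic groups are finitely presented and virtually torsion-free. Their intersections with algebraic subgroups are arithmetic, as are their images under surjections of algebraic groups \cite[Chapter~4]{PR94}.

\begin{definition}
A homomorphism $\Gamma\to\bG(\Q)$ is \emph{arithmetic} if its kernel is finite and its image is arithmetic. A \emph{module} for it is a finitely generated abelian group $H$ with an action of $\Gamma$ and a compatible representation of $\bG$ on $H\otimes\Q$. We write $\bar H$ for $H$ modulo torsion.
\end{definition}

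Throughout, $\C$ is a category with finitely many morphisms. A \emph{coefficient system} is a functor $M$ from $\C$ to finitely generated abelian groups. For a commutative $\Q$-algebra $A$, flatness gives $\End_A(M\otimes A)=\End(M)\otimes A$. The units of these rings form an algebraic group $\bAut(M)$.

\begin{lemma}[Permanence]\label{lem:permanence}
\leavevmode
\begin{enumerate}
\item The homomorphism $\Aut(M)\to\bAut(M)(\Q)$ is arithmetic.
\item Let $\Gamma\to\bG(\Q)$ be arithmetic, let $H$ be a module, and let $k\in H$. The homomorphism of stabilizers $\Gamma_k\to\bG_k(\Q)$ is arithmetic.
\item Suppose that an extension $1\to W\to\Gamma\to\Sigma\to1$ maps to the rational points of an extension of algebraic groups $1\to\bW\to\bG\to\bS\to1$, with $\bW$ a vector group. If the two outer maps are arithmetic, so is the middle one.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $t>0$ annihilate the torsion of the ring $\End(M)$. The units of its torsion-free quotient form an arithmetic group, and $\Aut(M)$ maps to them with finite kernel. Suppose $1+tx$ and $1+ty$ are inverse modulo torsion. Then $x+y+txy$ and $x+y+tyx$ are torsion, so the two elements are inverse in $\End(M)$. The image therefore contains a congruence subgroup.

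For (ii), the preimage of $\bG_k(\Q)$ in $\Gamma$ maps arithmetically to $\bG_k(\Q)$. It permutes the finitely many elements of $H$ that differ from $k$ by torsion, so it contains $\Gamma_k$ with finite index.

In (iii) the kernel is clearly finite. Let $\Gamma'$ be the image, and let $\Lambda\subset\bG(\Q)$ be arithmetic. Both groups meet $\bW(\Q)$ in full lattices and have arithmetic images in $\bS(\Q)$. After passing to subgroups of finite index, we may assume these images are equal. Lift finitely many generators of the common image to $\gamma_a\in\Gamma'$ and to $\lambda_a\in\Lambda$. For a sufficiently divisible $t$, the lattice $L=t^{-1}(\Lambda\cap\bW(\Q))$ contains $\Gamma'\cap\bW(\Q)$ and all $\gamma_a\lambda_a^{-1}$. It is normalized by $\Lambda$, and the group $L\Lambda$ contains both $\Gamma'$ and $\Lambda$ with finite index.
\end{proof}

\begin{lemma}[Representability]\label{lem:representable}
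\leavevmode
\begin{enumerate}
\item Let $V,V'$ be finite-dimensional rational vector spaces and $A$ a commutative $\Q$-algebra. An additive map $V\otimes A'\to V'\otimes A'$, natural in the commutative $A$-algebra $A'$, is linear.
\item Let $F$ be a functor from commutative $\Q$-algebras to groups, with natural exact sequences $1\to\bW(A)\to F(A)\to\bS(A)\to1$. If $\bW$ and $\bS$ are algebraic groups, so is $F$. If they are vector groups and $F$ is commutative, then $F$ is a vector group.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Yoneda lemma, the map in (i) is given by polynomials over $A$. Additive polynomials over a $\Q$-algebra are linear.

For (ii), lift the universal point of $\bS$ to $F(\mathcal O(\bS))$. This gives a natural section of $F\to\bS$, and hence an isomorphism $F\cong\bW\times\bS$ of set-valued functors. Thus $F$ is an affine group scheme of finite type. In the last case it is commutative and unipotent, hence a vector group in characteristic zero.
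\end{proof}

\subsection{Local orbits and orbit algorithms}
\begin{proposition}[Local orbits]\label{prop:local}
Let $H$ be a module for an arithmetic homomorphism $\Gamma\to\bG(\Q)$, and let $k\in H$. Consider the elements $k'\in H$ such that, for every prime $p$, some element of $\bG(\Q_p)$ preserves $\bar H\otimes\Z_p$ and carries $k\otimes1$ to $k'\otimes1$. They form finitely many $\Gamma$-orbits.
\end{proposition}
\begin{proof}
We use the following theorem of Borel and Serre \cite{BorelSerre64}; see also \cite[Chapter~9]{Segal83}. For an algebraic group $\bH\subset\GL_m$ and $v\in\Z^m$, the vectors of $\Z^m$ that lie in $\bH(\Z_p)v$ for every $p$ form finitely many $\bH(\Z)$-orbits. Apply it to the image $\bH$ of $\bG$ in $\GL(\bar H\otimes\Q)$. The image of $\Gamma$ has finite index in $\bH(\Z)$, and the torsion of $H$ is finite.
\end{proof}

We need three algorithmic results about integer matrices.
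\begin{enumerate}[label=\textup{(\alph*)}]
\item Given equations for an algebraic group $\bH\subset\GL_m$, one can compute generators of $\bH(\Z)$ and decide whether two vectors lie in the same $\bH(\Z)$-orbit \cite[Algorithms~A and~B]{GS80}.
\item One can compute the Zariski closure of a finitely generated subgroup of $\GL_m(\Z)$ \cite{DJK05}.
\item For a polycyclic subgroup of $\GL_m(\Z)$ given by generators, one can decide membership, compute a polycyclic presentation and indices of subgroups, decide whether two vectors lie in one orbit, and compute generators of stabilizers \cite{BCRS91,Ostheimer99,EickOstheimer03}.
\end{enumerate}
If $V$ is a finitely generated abelian group whose torsion is annihilated by $t>0$, then
\begin{equation}\label{eq:torsion}
 V\subset\bar V\oplus V/tV,\qquad \Aut(V)\subset\GL(\bar V)\times\Aut(V/tV).
\end{equation}
Representing the finite factor by permutation matrices extends (c) to subgroups of $\Aut(V)$. An element known to exist can always be found, as a word in the given generators, by enumeration.

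A \emph{polycyclic sequence} for a group $N$ is a list of generators $u_1,\ldots,u_l$ such that each subgroup $N^{j+1}=\langle u_{j+1},\ldots,u_l\rangle$ is normal in $N^j$.

\begin{proposition}[Orbit algorithms]\label{prop:algorithms}
Let $V$ be a finitely generated abelian group and let $v,v'\in V$.
\begin{enumerate}
\item Let $\Gamma\subset\Aut(V)$ be given by generators and a membership test. Suppose its image in $\GL(\bar V)$ is arithmetic in some algebraic subgroup, which need not be known. Then one can decide whether $v'\in\Gamma v$ and compute generators of $\Gamma_v$.
\item Let a group $N$ with polycyclic sequence $u_1,\ldots,u_l$ act on $V$. From the actions of the $u_j$ alone, one can compute words forming a polycyclic sequence for $N_v$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), compute the Zariski closure $\bH$ of the image by (b). Under \eqref{eq:torsion}, $\Gamma$ has finite index in $\Lambda=\bH(\Z)\times\Aut(V/tV)$. By (a), we obtain generators of $\Lambda$ and of $\Lambda_v$, and we can decide whether $\lambda v=v'$ for some $\lambda\in\Lambda$. The membership test lets us enumerate the finite set $\Lambda/\Gamma$ with its action. If $\lambda$ exists, then $v'\in\Gamma v$ exactly when $\lambda^{-1}\Gamma$ lies in the $\Lambda_v$-orbit of the trivial coset. Schreier's lemma for this orbit gives generators of $\Gamma_v$.

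For (ii), write $\rho$ for the action. The integers $e$ for which $u_j^eN^{j+1}$ meets $N_v$ form a subgroup $e_j\Z$. By (c), compute generators of the stabilizer of $v$ in $\rho(N^j)$, as words. Then $e_j\Z$ is generated by the exponent sums of $u_j$ in these words, together with the index $[\rho(N^j):\rho(N^{j+1})]$ if it is finite. Search for a word in $u_j^{e_j}N^{j+1}$ that fixes $v$. It generates $N_v\cap N^j$ modulo $N_v\cap N^{j+1}$, so these words form the required sequence.
\end{proof}

\section{Principal towers of diagrams}\label{sec:towers}
\subsection{Tame diagrams over a base}
Let $\Sp$ be the $\infty$-category of spaces. A \emph{diagram} is an object of $\Fun(\C,\Sp)$; it can be represented by a strict diagram of simplicial sets. For a diagram $B$, straightening \cite{Lurie09} gives an equivalence
\begin{equation}\label{eq:slice}
 \Fun(\C,\Sp)_{/B}\simeq\Fun(\C_B,\Sp),
\end{equation}
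where $\C_B\to\C$ is the left fibration classified by $B$. It sends a diagram over $B$ to its family of fibres. Any functor on spaces can therefore be applied fibrewise. We write $\tau_n$ for fibrewise Postnikov truncation, and call $X\to B$ \emph{truncated} if $X\simeq\tau_nX$ for some $n$. The space of equivalences over $B$ is $\Eq_B(X,Y)$, and
\[
 \Aut_B(X)=\Eq_B(X,X),\qquad \E_B(X)=\pi_0\Aut_B(X).
\]

\begin{definition}\label{def:tame}
A space is \emph{tame} if it has finitely many components, and each has a finite cover that is nilpotent with finitely generated homotopy groups. A diagram is tame if its values are. A \emph{base} is a tame diagram whose values have finite fundamental groups. A tame diagram $X$ over a base $B$ is \emph{nilpotent over $B$} if the values of $X$ are connected and nilpotent and those of $B$ are simply connected.
\end{definition}

A finite complex whose components have finite fundamental groups is tame. An \emph{exponent} of a tame space is an integer $m>0$ such that, for each component, the subgroup of $\pi_1$ generated by the $m$th powers defines a nilpotent cover. Exponents exist, and these subgroups have finite index because $\pi_1$ is finitely generated and virtually nilpotent. If the fundamental groups are finite, any common multiple of their orders is an exponent.

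For a coefficient system $M$, put $H^j(Z;M)=\pi_0\Map(Z,K(M,j))$, where $K(M,j)$ is formed objectwise. A \emph{cell} of dimension $j$ is a diagram $\C(c,-)\times D^j$.

\begin{lemma}\label{lem:finite}
Let $Z$ be a tame diagram.
\begin{enumerate}
\item The groups $H^j(Z;M)$ are finitely generated, and $H^j(Z;M\otimes A)=H^j(Z;M)\otimes A$ for every torsion-free abelian group $A$.
\item Suppose that $Z$ lies over $B$, and that $F\to B$ is truncated and its fibres have finite homotopy sets. Then $\Map_B(Z,F)$ has finite homotopy sets.
\end{enumerate}
\end{lemma}
\begin{proof}
A tame space has a CW model with finite skeleta, by Wall's criterion \cite{Wall65}; see also \cite{DDK81}. The bar resolution expresses $Z$ as the realization of the diagrams
\[
 \coprod_{c_0\to\cdots\to c_j}\C(c_j,-)\times Z(c_0).
\]
These coproducts are finite, so $Z$ has a cell structure with finitely many cells in each dimension. Each cellular cochain group is then a finite sum of values of $M$, which proves (i). In (ii) only finitely many cells matter, and we induct over them.
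\end{proof}

\begin{lemma}[Truncation]\label{lem:truncation}
Let $X,Y$ be diagrams on any small $\infty$-category, built from cells of dimension at most $d$, and let $n\geq d$. The map $\Map(X,Y)\to\Map(\tau_nX,\tau_nY)$ is bijective on $\pi_j$ for $j\leq n-d$. In particular, $\E(X)=\E(\tau_nX)$, and $X\simeq Y$ if and only if $\tau_nX\simeq\tau_nY$.
\end{lemma}
\begin{proof}
The target is $\Map(X,\tau_nY)$. The fibres of $Y\to\tau_nY$ are $n$-connected, so obstruction theory shows that the fibres of the displayed map are $(n-d)$-connected. For the last statement, apply this to all ordered pairs formed from $X$ and $Y$.
\end{proof}

\subsection{Reduction to nilpotent values}
Let $X,Y$ be tame diagrams over a base $B$. Choose a common exponent $m$ of their values, divisible by the orders of the fundamental groups of $B$. Let $\Pi Z$ be the fundamental groupoid of $Z$ modulo the $m$th powers of loops. The functor $\Pi$ is a localization of spaces, and $\Pi X$, $\Pi Y$ and $\Pi B$ are diagrams of finite groupoids.

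\begin{lemma}[Reduction]\label{lem:reduction}
The target of the map
\[
 \Eq_B(X,Y)\longrightarrow\Eq_{\Pi B}(\Pi X,\Pi Y)
\]
has finite homotopy sets. Each fibre has the form $\Eq_{B'}(X',Y')$, where $X'$ and $Y'$ are nilpotent over a base $B'$ on a finite category $\C'$. The passage from $X$ to $X'$ commutes with $\tau_n$ for $n\geq1$.
\end{lemma}
\begin{proof}
The first statement follows from Lemma~\ref{lem:finite}(ii). A point of the target identifies $\Pi Y$ with $\Pi X$. Since $\Map_{\Pi B}(\Pi X,\Pi Y)\simeq\Map_B(X,B\times_{\Pi B}\Pi Y)$, the fibre at that point is the space of equivalences $X\to Y$ over $B\times_{\Pi B}\Pi X$.

Apply \eqref{eq:slice} to $\Pi X$. The category $\C'=\C_{\Pi X}$ is the Grothendieck construction of a diagram of finite groupoids, so it is finite. The diagram $B\times_{\Pi B}\Pi X$ becomes a diagram $B'$ of universal covers of components of $B$. The diagrams $X$ and $Y$ become diagrams $X'$ and $Y'$ of the nilpotent covers defined by $m$. Finally, $B\times_{\Pi B}\Pi X\to B$ has $1$-truncated fibres, so the two notions of $\tau_n$ agree for $n\geq1$.
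\end{proof}

\subsection{Reduced towers and their automorphisms}
\begin{definition}\label{def:tower}
A \emph{principal tower} $T_i$ over $B$ consists of $X_0=B$ and pullback squares
\begin{equation}\label{eq:square}
\begin{tikzcd}
 X_j\arrow[r]\arrow[d]&*\arrow[d]\\
 X_{j-1}\arrow[r,"k_j"']&K_j=K(M_j,n_j+1)
\end{tikzcd}
\qquad(1\leq j\leq i),
\end{equation}
where the $M_j$ are coefficient systems and $1\leq n_1\leq n_2\leq\cdots$. It is \emph{reduced} if, for every $j\leq i$, the induced map from the cofibre $X_{j-1}/X_i$ to $K_j$ is the objectwise $(n_j+1)$-truncation. Equivalences of towers are always taken relative to $X_0$.
\end{definition}

The next construction is the classical lower central refinement of the Postnikov tower \cite{Dror71,BK72}, written in a form that needs no basepoints.

\begin{lemma}[Existence]\label{lem:tower}
Let $X$ be nilpotent over $B$. There are reduced towers $T_0\subset T_1\subset\cdots$ with compatible maps $X\to X_i$, such that every $\tau_nX$ occurs as some $X_i$. For two such diagrams, the degrees $n_j$ can be chosen to agree.
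\end{lemma}
\begin{proof}
The map $X\to B$ is objectwise $1$-connected. Suppose that $X\to X_{j-1}$ is objectwise $n$-connected, with fibre $F$. Its cofibre is a pointed diagram of $n$-connected spaces. The $(n+1)$-truncation of the cofibre is therefore $K(M_j,n+1)$, where
\[
 M_j=H_{n+1}(X_{j-1},X)
\]
is taken objectwise. Set $n_j=n$ and define $X_j$ by \eqref{eq:square}. The map from $X$ lifts canonically to $X_j$.

By the relative Hurewicz theorem, $M_j$ is the quotient of $\pi_nF$ by the action of $\pi_1X$. The fibre of $X\to X_j$ is the fibre of $F\to K(M_j,n)$. Thus the step replaces $\pi_nF$ by the next term of its lower central series for this action, and leaves the higher homotopy groups unchanged. The action on the homotopy groups of the fibre of $X\to B$ is nilpotent, since $X$ is nilpotent and $B$ is simply connected. After finitely many steps the map is $(n+1)$-connected at every object, and we increase $n$. At that point the current stage is $\tau_nX$. Further steps in the same degree have $M_j=0$, so two towers can be padded to have the same degrees.

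For $j\leq i$, consider $X_{j-1}/X\to X_{j-1}/X_i\to K_j$. All three diagrams are $n_j$-connected. On $H_{n_j+1}$ the composite is bijective, and the first map is surjective because $X\to X_i$ is $n_j$-connected. Hence the second map is bijective on $H_{n_j+1}$, and $T_i$ is reduced.
\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigidity}
For reduced towers with the same degrees, restriction to the top stage is an equivalence $\Eq(T_i,T_i')\simeq\Eq_B(X_i,X_i')$.
\end{lemma}
\begin{proof}
Let $T_j^+$ consist of $T_j$ and the arrow $X_i\to X_j$. We obtain $T_j^+$ from $T_{j-1}^+$ by forming the pushout $X_{j-1}/X_i$, its truncation $K_j$, and the pullback $X_j$. Each is determined by a universal property, so every equivalence at level $j-1$ has a contractible space of extensions to level $j$. Now $T_0^+$ is the arrow $X_i\to B$, and $T_i^+$ is $T_i$ with an identity arrow attached.
\end{proof}

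The space of pointed equivalences $K_i\to K_i'$ is the discrete set of isomorphisms $M_i\to M_i'$. Since \eqref{eq:square} is a pullback, an equivalence $T_i\to T_i'$ is a triple
\begin{equation}\label{eq:triple}
 f:T_{i-1}\xrightarrow{\simeq}T'_{i-1},\qquad g:M_i\xrightarrow{\cong}M_i',\qquad\text{a homotopy }k_i'f\simeq gk_i.
\end{equation}
In particular, there is a fibre sequence
\begin{equation}\label{eq:fibre}
 \Aut(T_i)\longrightarrow\Aut(T_{i-1})\times\Aut(M_i)\longrightarrow\Map(X_{i-1},K_i),
\end{equation}
whose last map is the orbit map of $k_i$. Put
\[
 \Gamma_i=\pi_0\Aut(T_i),\qquad H_i=H^{n_i+1}(X_{i-1};M_i),
\]
and let $\Sigma_i$ be the stabilizer of $k_i\in H_i$ in $\Gamma_{i-1}\times\Aut(M_i)$. The long exact sequence of \eqref{eq:fibre} ends with
\begin{equation}\label{eq:extension}
 1\longrightarrow W_i\longrightarrow\Gamma_i\longrightarrow\Sigma_i\longrightarrow1,
\end{equation}
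where $W_i$ is the cokernel of $\pi_1\Aut(T_{i-1})\to H^{n_i}(X_{i-1};M_i)$. For $q\geq1$ it gives exact sequences of abelian groups
\begin{equation}\label{eq:higher}
\begin{split}
 \pi_{q+1}\Aut(T_{i-1})&\to H^{n_i-q}(X_{i-1};M_i)\to\pi_q\Aut(T_i)\\
 &\to\pi_q\Aut(T_{i-1})\to H^{n_i+1-q}(X_{i-1};M_i).
\end{split}
\end{equation}
By induction, the groups $\pi_q\Aut(T_i)$ with $q\geq1$ are finitely generated.

\section{The algebraic group of a diagram}\label{sec:algebraic}
For a commutative $\Q$-algebra $A$, let $\mathcal D_A$ be the $\infty$-category of commutative differential graded $A$-algebras. For a tame diagram $Z$, polynomial forms define an object
\[
 Z^A=\mathcal A_{\mathrm{PL}}(Z)\otimes A\in\Fun(\C,\mathcal D_A^{\op}).
\]
This construction is compatible with extension of scalars.

\begin{lemma}\label{lem:forms}
The functor $Z\mapsto Z^A$ preserves finite products and the pullback squares \eqref{eq:square}. For $m\geq2$ there is an equivalence, natural in $Z$ and $A$ and compatible with addition,
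\begin{equation}\label{eq:adjunction}
 \Map(Z^A,K(M,m)^A)\simeq\Map(Z,K(M\otimes A,m)).
\end{equation}
The space of pointed automorphisms of $K(M,m)^A$ is the discrete group $\bAut(M)(A)$.
\end{lemma}
\begin{proof}
The first statement is objectwise. It follows from the K\"unneth and Eilenberg--Moore theorems, since $K_j$ is simply connected of finite type.

The values of $Z$ have finite skeleta, so $Z^A$ is the objectwise cotensor of $A$ with $Z$. The cotensor functor $\Sp\to\mathcal D_A^{\op}$ has right adjoint $\Map_{\mathcal D_A}(-,A)$, and this adjunction passes to diagrams. The algebra $K(M(c),m)^A$ is free on $\Hom(M(c),A)$ in degree $m$. The right adjoint therefore sends $K(M,m)^A$ to a pointed diagram whose only homotopy system is $M\otimes A$, in degree $m$. This proves \eqref{eq:adjunction}. Both adjoints preserve the products that define addition.

The pointed form of \eqref{eq:adjunction} identifies the space of pointed endomorphisms of $K(M,m)^A$ with the set $\Hom(M,M\otimes A)=\End_A(M\otimes A)$. The identification is given by applying the right adjoint and $\pi_m$, so it respects composition.
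\end{proof}

\begin{theorem}[Representability and rationalization]\label{thm:rational}
Let $X$ be nilpotent over $B$, with the towers $T_i$ of Lemma~\ref{lem:tower}. Then
\[
 \bG_i(A)=\pi_0\Aut(T_i^A)
\]
is an algebraic group, and $\Gamma_i\to\bG_i(\Q)$ is arithmetic. This homomorphism is the rationalization map $\E_B(X_i)\to\E_{B_\Q}((X_i)_\Q)$. The groups $H_{i+1}$ and $M_j(c)$, for $j\leq i+1$, are modules for
\begin{equation}\label{eq:product}
 \Gamma_i\times\Aut(M_{i+1})\longrightarrow\bigl(\bG_i\times\bAut(M_{i+1})\bigr)(\Q).
\end{equation}
\end{theorem}
\begin{proof}
We prove representability and arithmeticity by induction on $i$, together with the following statement: for $q\geq1$, the functor $A\mapsto\pi_q\Aut(T_i^A)$ is a vector group, and the natural map from $\pi_q\Aut(T_i)\otimes\Q$ to its rational points is bijective. For $i=0$ all automorphism spaces are contractible, since they are relative to $X_0$.

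Assume the statements for $i-1$. By Lemma~\ref{lem:forms}, the fibre sequence \eqref{eq:fibre} maps to an analogous fibre sequence for $T_i^A$, natural in $A$. By \eqref{eq:adjunction} and Lemma~\ref{lem:finite}, the homotopy groups of its last term are the groups $H^*(X_{i-1};M_i)\otimes A$.

In the resulting version of \eqref{eq:higher}, the four outer terms are vector groups. The first and last maps are linear by Lemma~\ref{lem:representable}(i). The middle term is thus a commutative extension of vector groups, and is a vector group by Lemma~\ref{lem:representable}(ii). The five lemma identifies its rational points. In the same way, the analogue of $W_i$ is the vector group $\bW_i(A)=W_i\otimes A$.

An element of $\bG_{i-1}(A)\times\bAut(M_i)(A)$ acts additively on $H_i\otimes A'$, naturally in the $A$-algebra $A'$. This action is linear by Lemma~\ref{lem:representable}(i). Hence $H_i\otimes\Q$ is a representation of $\bG_{i-1}\times\bAut(M_i)$, and the stabilizer $\bS_i$ of $k_i$ is an algebraic subgroup. The analogue of \eqref{eq:extension} is
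\[
 1\longrightarrow\bW_i(A)\longrightarrow\bG_i(A)\longrightarrow\bS_i(A)\longrightarrow1.
\]
It is exact for \emph{every} $A$, so $\bG_i$ is algebraic by Lemma~\ref{lem:representable}(ii). The map $\Sigma_i\to\bS_i(\Q)$ is arithmetic by Lemma~\ref{lem:permanence}(i) and (ii). The map $W_i\to\bW_i(\Q)$ is arithmetic because $W_i$ is finitely generated. Lemma~\ref{lem:permanence}(iii) completes the induction.

The argument also proves the assertion about $H_{i+1}$, and provides algebraic homomorphisms $\bG_i\to\bAut(M_j)$ for $j\leq i$. Finally, polynomial forms are fully faithful on rational nilpotent spaces of finite type \cite{BG76}, and hence on diagrams of them. Thus $\bG_i(\Q)=\pi_0\Aut((T_i)_\Q)$. The rationalized tower satisfies the condition defining a reduced tower, so the proof of Lemma~\ref{lem:rigidity} identifies this group with $\E_{B_\Q}((X_i)_\Q)$.
\end{proof}

For the pointed diagrams considered in \cite{Golub26}, regarded as diagrams on $\C\times[1]$, the group $\bG_i(\Q)$ is the one computed there from a minimal model.

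\section{Completions and the genus}\label{sec:completion}
Write $Z_p$ for the fibrewise Bousfield--Kan $p$-completion of a diagram $Z$ over $B$. Let $X$ be nilpotent over $B$. The stages $(X_j)_p$ and the diagrams $K(M_j\otimes\Z_p,n_j+1)$ form a tower $(T_i)_p$. Its squares are pullbacks by the principal fibration lemma \cite[Chapters~II and~VI]{BK72}.

\begin{lemma}\label{lem:completion}
Let $T_i,T_i'$ be towers from Lemma~\ref{lem:tower} with the same degrees.
\begin{enumerate}
\item Restriction is an equivalence $\Eq((T_i)_p,(T_i')_p)\simeq\Eq_B((X_i)_p,(X_i')_p)$.
\item The homomorphism $\Gamma_i\to\prod_p\E_B((X_i)_p)$ is injective.
\item The group $\Gamma_i$ is residually finite.
\end{enumerate}
\end{lemma}
\begin{proof}
The maps $X_j\to(X_j)_p$ are objectwise mod $p$ homology equivalences, and so are the induced maps of cofibres. Hence $K(M_j\otimes\Z_p,n_j+1)$ is the universal $p$-complete $(n_j+1)$-truncated diagram under $(X_{j-1})_p/(X_i)_p$. With this universal property, the proof of Lemma~\ref{lem:rigidity} gives (i).

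The same homology equivalences and Lemma~\ref{lem:finite} give
\begin{equation}\label{eq:padic}
 H^*((X_{j-1})_p;M_j\otimes\Z_p)=H^*(X_{j-1};M_j)\otimes\Z_p.
\end{equation}
Finitely generated $\Z_p$-modules form a full subcategory of abelian groups, closed under kernels, cokernels and extensions. Induction with \eqref{eq:higher} therefore gives $\pi_q\Aut((T_j)_p)=\pi_q\Aut(T_j)\otimes\Z_p$ for $q\geq1$. Consequently the kernel in the completed version of \eqref{eq:extension} is $W_j\otimes\Z_p$. Both $W_j\to\prod_pW_j\otimes\Z_p$ and $\Aut(M_j)\to\prod_p\Aut(M_j\otimes\Z_p)$ are injective, so (ii) follows by induction.

For (iii), let $F_s$ be the fibrewise $n_i$-truncation of the $s$th stage of the fibrewise Bousfield--Kan tower of $X_i$ at $p$. Its fibres have finite homotopy sets, and $(X_i)_p=\lim_sF_s$. By Lemma~\ref{lem:finite}(ii), the spaces $\Map_B(X_i,F_s)$ have finite homotopy sets. Thus
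\[
 \pi_0\Map_B((X_i)_p,(X_i)_p)=\pi_0\Map_B(X_i,(X_i)_p)=\lim_s\pi_0\Map_B(X_i,F_s).
\]
The group $\Gamma_i$ acts by precomposition on each finite set on the right. An element that acts trivially for all $s$ and $p$ has trivial completions, and is trivial by (ii).
\end{proof}

A finite extension of an arithmetic group need not have an arithmetic subgroup of finite index. Residual finiteness removes this difficulty, as in the case of one space \cite{Serre79,KRW20}.

\begin{theorem}[Arithmeticity]\label{thm:arithmetic}
Let $X$ be a tame truncated diagram over a base $B$, on any finite category. Then $\E_B(X)$ has a subgroup of finite index isomorphic to an arithmetic group. In particular, it is finitely presented and residually finite. The groups $\pi_q\Aut_B(X)$ are finitely generated for $q\geq1$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:reduction} gives a fibre sequence
\[
 \Aut_{B'}(X')\longrightarrow\Aut_B(X)\longrightarrow\Aut_{\Pi B}(\Pi X),
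\]
whose last term has finite homotopy sets. By Lemmas~\ref{lem:tower} and~\ref{lem:rigidity}, its first term is $\Aut(T_i)$ for some tower. This proves the assertion about higher homotopy groups. It also shows that $\Gamma_i\to\E_B(X)$ has finite kernel and image of finite index.

By Theorem~\ref{thm:rational}, $\Gamma_i\to\bG_i(\Q)$ has finite kernel and arithmetic image. By Lemma~\ref{lem:completion}(iii), some subgroup of finite index in $\Gamma_i$ meets both finite kernels trivially. It is isomorphic to an arithmetic group and embeds in $\E_B(X)$ with finite index.
\end{proof}

\begin{theorem}[Finiteness of the genus]\label{thm:genus}
Fix a base $B$, and consider truncated diagrams over $B$ whose fibres are connected and nilpotent with finitely generated homotopy groups. For each such $X$, those $Y$ with $Y_p\simeq X_p$ over $B$ for every prime $p$ fall into finitely many equivalence classes over $B$.
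\end{theorem}
\begin{proof}
Apply \eqref{eq:slice} to the diagram of fundamental groupoids of $B$. This makes the values of $B$ simply connected, and then all the diagrams in question are nilpotent over $B$.

Choose towers for $X$ and for one such $Y$, with the same degrees, whose top stages are $X$ and $Y$. By Lemma~\ref{lem:completion}(i), their completions are equivalent at every prime. In particular, their coefficient systems vanish at the same steps. After deleting these steps, the degrees and the length of the tower do not depend on $Y$. It suffices to show, by induction on $i$, that only finitely many towers $T_i$ occur.

Consider two diagrams in the genus whose towers agree up to stage $i-1$. Write $(M_i,k_i)$ and $(M_i',k_i')$ for their next steps. We fix the first diagram and count the possibilities for the second.

The groups $M_i(c)$ and $M_i'(c)$ have the same completions, so we may identify them. The structure maps of the two systems are then two elements of
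\begin{equation}\label{eq:structure}
 \bigoplus_{c\to c'}\Hom(M_i(c),M_i(c')).
\end{equation}
This is a module for the group $\prod_c\Aut(M_i(c))$, and two systems are isomorphic exactly when they lie in one orbit. Since $M_i\otimes\Z_p\cong M_i'\otimes\Z_p$ for all $p$, Proposition~\ref{prop:local} leaves finitely many possibilities for $M_i'$. We may therefore also assume $M_i'=M_i$.

For each $p$, the class $k_i$ is carried to $k_i'$ by an automorphism of $(T_{i-1})_p$ together with an automorphism of $M_i\otimes\Z_p$. The functor $Z\mapsto C^*(Z;\Z_p)\otimes\Q$ takes values in $\mathcal D_{\Q_p}$ and sends $(T_{i-1})_p$ to $T_{i-1}^{\Q_p}$. Our pair thus defines a $\Q_p$-point of $\bG_{i-1}\times\bAut(M_i)$. By \eqref{eq:padic}, it preserves $\bar H_i\otimes\Z_p$. By Theorem~\ref{thm:rational} and Proposition~\ref{prop:local}, the classes $k_i'$ lie in finitely many orbits of $\Gamma_{i-1}\times\Aut(M_i)$. By \eqref{eq:triple}, each orbit gives one tower.
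\end{proof}

\section{Deciding equivalence of diagrams}\label{sec:algorithm}
A \emph{computable diagram} is a strict diagram of simplicial sets with finitely many simplices in each dimension, given by a program that lists the simplices and the structure maps. Diagrams of finite simplicial sets are examples.

\begin{theorem}[Decidability]\label{thm:decidable}
There is an algorithm with the following input: a finite category, computable tame diagrams $X,Y$ over a computable base $B$, a common exponent of their values, and an integer $n\geq1$. It decides whether $\tau_nX$ and $\tau_nY$ are equivalent over $B$. If all fundamental groups are finite, the exponent need not be supplied.
\end{theorem}

\subsection{Strict models of the towers}
Let $QZ$ be the bar construction of a strict diagram $Z$:
\[
 (QZ)(c)_j=\coprod_{c_0\to\cdots\to c_j\to c}Z(c_0)_j.
\]
It is a functorial cofibrant replacement. Use the standard simplicial model of the path fibration $\delta:E(M,n)\to K(M,n+1)$. Strict maps $QZ\to E(M,n)$ are then the natural normalized $n$-cochains on $QZ$, and strict maps to $K(M,n+1)$ are the $(n+1)$-cocycles.

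A simplicial set has \emph{effective homology} if its operators are computable and its chain complex has a computable strong homotopy equivalence with a computable complex of finitely generated free abelian groups. We use two results.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Effective homology is preserved by pulling back $\delta$ along a computable cocycle, for $n\geq1$ and finitely generated coefficients \cite[Section~3]{CKMVW14}.
\item If the values of $Z$ have effective homology and its structure maps are computable, then the chain complex of $QZ$ has such an equivalence, natural in $\C$, with a complex of finitely generated free $\Z\C$-modules \cite{Filakovsky14,FV23}.
\end{enumerate}
By (b), we can compute $H^*(Z;M)$, representing cocycles, the class of a given cocycle, and a cochain bounding a given exact cocycle. The same applies to mapping cones. Here cochains and maps are given by programs.

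Let $X$ be computable and nilpotent over $B$. We carry out Lemma~\ref{lem:tower} with these tools. Suppose we have $X_{i-1}$ and a map $\phi:Q^{i-1}X\to X_{i-1}$. Compute the relative homology system $M_i$ in degree $n_i+1$. Since the lower relative homology vanishes, the identity of $M_i$ defines a relative cohomology class. Represent it by a pair $(k_i,u)$ with $\delta u=\phi^*k_i$, and form the strict pullback
\[
 X_i=QX_{i-1}\times_{K(M_i,n_i+1)}E(M_i,n_i).
\]
The pair $(Q\phi,u)$ is the next map $Q^iX\to X_i$. By nilpotence, $M_i=0$ exactly when $\phi$ is $(n_i+1)$-connected, so we can tell when to increase the degree.

Let $Y_i$, $M_i'$ and $k_i'$ be constructed from $Y$ in the same way, with the same degrees.

\begin{definition}
The identity of $B$ is the only \emph{triangular map} $X_0\to Y_0$. A triangular map $X_i\to Y_i$ is a map
\begin{equation}\label{eq:triangular}
 (x,e)\longmapsto\bigl(Qf(x),\,g(e)+b(x)\bigr),\qquad \delta b=f^*k_i'-g_*k_i,
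\end{equation}
where $f:X_{i-1}\to Y_{i-1}$ is triangular, $g:M_i\to M_i'$ is an isomorphism, and $b$ is a computable cochain.
\end{definition}

By induction, triangular maps are strict isomorphisms over $B$, and their composites and inverses are computable and triangular. The data $(f,g,b)$ form a triple \eqref{eq:triple}, with the cochain $b$ as the homotopy. Whenever $f^*k_i'$ and $g_*k_i$ are cohomologous, we can compute a triangular lift of $(f,g)$. For $Y=X$, the maps with $f$ and $g$ the identity and $b$ a cocycle represent the subgroup $W_i\subset\Gamma_i$. We call them \emph{translations}.

\subsection{The inductive algorithm}
Let $N_i\subset\Gamma_i$ be the subgroup that acts trivially on $M_1,\ldots,M_i$. By \eqref{eq:extension}, there is an exact sequence
\begin{equation}\label{eq:kernel}
 1\longrightarrow W_i\longrightarrow N_i\longrightarrow(N_{i-1})_{k_i}\longrightarrow1.
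\end{equation}

\begin{lemma}[Prescribed action on coefficients]\label{lem:realize}
One can compute triangular maps forming a polycyclic sequence for $N_i$. Given $g_j\in\Aut(M_j)$ for $j\leq i$, one can decide whether an element of $\Gamma_i$ induces all of them, and if so find a triangular one.
\end{lemma}
\begin{proof}
We induct on $i$. Compute the action on $H_i$ of a polycyclic sequence for $N_{i-1}$. Proposition~\ref{prop:algorithms}(ii) gives a polycyclic sequence for $(N_{i-1})_{k_i}$. Lift its members, and append the translations by generators of $H^{n_i}(X_{i-1};M_i)$. By \eqref{eq:kernel}, the result is a polycyclic sequence for $N_i$.

For the second statement, first find $f\in\Gamma_{i-1}$ inducing $g_1,\ldots,g_{i-1}$. If there is none, the answer is negative. All other solutions have the form $uf$ with $u\in N_{i-1}$. The pair $(uf,g_i)$ lifts to $\Gamma_i$ exactly when $u$ carries $(f,g_i)\cdot k_i$ to $k_i$. This is an orbit problem for a polycyclic subgroup of $\Aut(H_i)$, so it is decidable.
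\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decidable}]
Suppose first that $X$ and $Y$ are nilpotent over $B$. Compute their towers until the stages are $\tau_nX$ and $\tau_nY$. By Lemma~\ref{lem:rigidity}, we must decide whether these towers are equivalent. At stage $i$ we either prove that they are not, or produce a triangular map $X_i\to Y_i$ and triangular generators of $\Gamma_i$. Suppose we have $f:X_{i-1}\to Y_{i-1}$ and generators of $\Gamma_{i-1}$.

\smallskip\noindent\emph{Coefficient systems.}
Check that $M_i(c)\cong M_i'(c)$ for every $c$. Apply Proposition~\ref{prop:algorithms}(i) to $\prod_c\Aut(M_i(c))$, acting on the direct sum of \eqref{eq:structure} and the groups $M_i(c)$. This group has explicit generators and an evident membership test. We obtain generators of $\Aut(M_i)$, and either an isomorphism $g:M_i\to M_i'$ or a negative answer.

\smallskip\noindent\emph{The $k$-invariant.}
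Let $\Lambda=\Gamma_{i-1}\times\Aut(M_i)$ act on
\[
 V=H_i\oplus\bigoplus_{j\leq i}\bigoplus_cM_j(c),
\]
and write $\rho$ for the action. We can compute generators of $\rho(\Lambda)$. By Theorem~\ref{thm:rational}, the image of $\rho(\Lambda)$ in $\GL(\bar V)$ is arithmetic in an algebraic subgroup.

We also have a membership test. Given $h\in\Aut(V)$, check that it preserves the summands and induces automorphisms of the systems $M_j$. Use Lemma~\ref{lem:realize} to look for $\lambda\in\Lambda$ inducing the same automorphisms. If there is none, then $h\notin\rho(\Lambda)$. Otherwise $h\in\rho(\Lambda)$ exactly when $\rho(\lambda)^{-1}h$ lies in the polycyclic group $\rho(N_{i-1})$, which is decidable.

Proposition~\ref{prop:algorithms}(i) therefore decides whether $g_*^{-1}f^*k_i'$ lies in the $\Lambda$-orbit of $k_i$. By \eqref{eq:triple}, this happens exactly when $T_i\simeq T_i'$. In that case we correct $(f,g)$ by the element found and lift it by \eqref{eq:triangular}.

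\smallskip\noindent\emph{New generators.}
The same proposition gives words in $\Lambda$ that generate the stabilizer $\Sigma_i$ modulo $\ker\rho$. This kernel is the subgroup of $N_{i-1}$ fixing a tuple of generators of $H_i$. We compute generators for it by Proposition~\ref{prop:algorithms}(ii), applied to a direct sum of copies of $H_i$. Lift the resulting generators of $\Sigma_i$ and add the translations. By \eqref{eq:extension}, these maps generate $\Gamma_i$. This completes the nilpotent case.

\smallskip\noindent\emph{General values.}
We make Lemma~\ref{lem:reduction} effective. Orders of finite fundamental groups are computed by coset enumeration, so we obtain a suitable $m$. Form the groupoids $\Pi X(c)$ on the vertices of $X(c)$. To compute their vertex groups, adjoin more and more $m$th powers as relators and run coset enumerations in parallel, until one returns a finite group of exponent dividing $m$. This terminates because the required quotient is finite, hence finitely presented. Do the same for $Y$ and $B$.

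The Grothendieck constructions $\C_{\Pi X}$, $\C_{\Pi Y}$ and $\C_{\Pi B}$ are now explicit finite categories, and the covering spaces form computable diagrams on them. Every component of $\Eq_{\Pi B}(\Pi X,\Pi Y)$ is represented by an equivalence $\C_{\Pi X}\to\C_{\Pi Y}$ over $\C$, together with an isomorphism over $\C$ between the two functors to $\C_{\Pi B}$. List these finitely many pairs. Each gives computable diagrams $X',Y'$, nilpotent over $B'$. By Lemma~\ref{lem:reduction}, $\tau_nX\simeq\tau_nY$ over $B$ exactly when one of these nilpotent instances has a positive answer.
\end{proof}

\section{Group actions and stratified spaces}\label{sec:examples}
For a finite poset $P$, let $\sd(P)$ be the poset of its nonempty chains, ordered by inclusion.

\subsection{Compact Lie groups}
For algorithms we describe a compact Lie group as a subgroup $G\subset O(N)$ given by polynomial equations, and a $G$-space as a compact invariant semialgebraic subset of $\R^N$. Coefficients are real algebraic numbers. Such a set is a finite $G$-CW complex with cells $G/H\times D^j$, $j\leq N$ \cite{ParkSuh98}.

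\begin{theorem}[Compact Lie group actions]\label{thm:groups}
Let $G$ be a compact Lie group. Consider finite $G$-CW complexes all of whose fixed-point sets $X^H$ are tame.
\begin{enumerate}
\item The group of $G$-homotopy classes of equivariant self-equivalences of such an $X$ has a subgroup of finite index isomorphic to an arithmetic group. The higher homotopy groups of the space of equivariant self-equivalences are finitely generated.
\item There is an algorithm which, given $G$, two such complexes $X,Y$ in semialgebraic form, and a common exponent of their fixed-point sets, decides whether they are $G$-homotopy equivalent. The exponent is not needed if the fixed-point components have finite fundamental groups.
\item Fix $d$ and a finite set $P$ of conjugacy classes of closed subgroups. Consider complexes with cells $G/H\times D^j$, $(H)\in P$, $j\leq d$, whose fixed-point sets are connected and nilpotent for $(H)\in P$. Only finitely many of their $G$-homotopy types have prescribed $p$-completed fixed-point diagrams at all primes $p$.
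\end{enumerate}
\end{theorem}
\begin{proof}
Let $P$ be a finite set of conjugacy classes containing the isotropy types in question, ordered by reverse subconjugacy. Let $\Orb_P$ be the topological category of orbits of these types. By Elmendorf's theorem for a set of orbits \cite{Elmendorf83,DwyerKan84}, taking fixed points embeds the $\infty$-category of $G$-CW complexes with isotropy in $P$ fully faithfully into $\Fun(\Orb_P^{\op},\Sp)$. It sends cells to cells. By Lemma~\ref{lem:truncation}, it suffices to treat the $n$-truncations of the fixed-point diagrams for large $n$. In (ii) we may take $n=N$.

\smallskip\noindent\emph{Passage to a finite category.}
Every endomorphism of an orbit is invertible, so $\Orb_P^{\op}\to P$ is conservative. We use the d\'ecollage theorem \cite[Theorem~1.1.7]{Haine23}: on $\infty$-categories $\mathcal X$ with a conservative functor to $P$, the functor
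\[
 \mathcal X\longmapsto\bigl(\sigma\mapsto\Map_P(\sigma,\mathcal X)\bigr)\in\Fun(\sd(P)^{\op},\Sp)
\]
is fully faithful. Let $B$ be the image of $\Orb_P^{\op}$. Left fibrations are conservative, and they form a full subcategory of the $\infty$-categories over $\Orb_P^{\op}$. We therefore obtain a fully faithful functor
\[
 \mathcal N:\Fun(\Orb_P^{\op},\Sp)\longrightarrow\Fun(\sd(P)^{\op},\Sp)_{/B}.
\]
Write $WH=N_G(H)/H$. For a chain $\sigma=(H_0,\ldots,H_l)$, with $H_0$ the largest subgroup, the value of $\mathcal NX$ is the homotopy quotient
\begin{equation}\label{eq:decollage}
 (\mathcal NX)(\sigma)=\Bigl(X^{H_0}\times\prod_{j=1}^l(G/H_{j-1})^{H_j}\Bigr)_{h(WH_0\times\cdots\times WH_l)}.
\end{equation}
The structure maps are given by composition and projection, and $B=\mathcal N(*)$. The fibres of $\mathcal NX\to B$ are the fixed-point sets. Hence $\mathcal N$ turns objectwise truncation and completion into fibrewise truncation and completion.

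The group $WH_j$ has finitely many orbits on $(G/H_{j-1})^{H_j}$ \cite[Chapter~II, Section~5]{Bredon72}. Thus $B(\sigma)$ is a finite disjoint union of classifying spaces of compact Lie groups, and $B$ is a base.

A diagram with tame fibres over a base is tame. Indeed, after passing to the universal cover of a component of the base, the fundamental group of a fibre component surjects onto that of the total space. It acts trivially on the homotopy groups of the base, so the long exact sequence shows that an exponent of the fibre is an exponent of the total space. Multiplying by the order of the fundamental group of the base gives an exponent for the original space. Now (i) and (iii) follow from Theorems~\ref{thm:arithmetic} and~\ref{thm:genus}.

\smallskip\noindent\emph{Computing the diagrams.}
For (ii), we use quantifier elimination and effective semialgebraic triangulation \cite{BPR06}. The representation $\R^N$ has finitely many isotropy types; let $P$ be the set of all of them. Search for algebraic vectors whose stabilizers represent each type once. This is a first-order condition, so it can be verified.

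For each representative $H$, put $V_H=(\R^N)^H$. Then $H$ is the pointwise stabilizer of $V_H$, and $X^H=X\cap V_H$. The space $(G/H)^{H'}$ is the set of linear maps $V_H\to V_{H'}$ that are restrictions of elements of $G$. In particular, $WH\subset O(V_H)$ acts freely on the Stiefel manifold of isometric embeddings $V_H\to\R^{N+n+3}$, which is $(n+2)$-connected.

Use these Stiefel manifolds in place of the universal spaces in \eqref{eq:decollage}. We obtain a base $\tilde B$ and a map $\tilde B\to B$ with $(n+2)$-connected fibres, together with the pullbacks $\tilde X,\tilde Y$ of $\mathcal NX,\mathcal NY$. Pullback along such a map is fully faithful on diagrams with $n$-truncated fibres. It therefore suffices to compare $\tau_n\tilde X$ and $\tau_n\tilde Y$ over $\tilde B$.

All values are quotients of compact semialgebraic sets by linear actions of compact groups. Search for finitely many invariant polynomials that separate orbits; they exist by invariant theory, and the required properties are first-order. This presents $\tilde X\to\tilde B\leftarrow\tilde Y$ as a diagram of compact semialgebraic sets on a finite poset.

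Triangulate its values, treating targets before sources, so that the preimage of each open simplex under each structure map is a union of open simplices. Every open simplex then maps into a unique open simplex. By continuity this defines a strict diagram of face posets. The map from a polyhedron to its face poset, with the Alexandrov topology, is a weak equivalence, and a finite poset is naturally weakly equivalent to its nerve \cite{McCord66}. These maps commute with our structure maps. The nerves are thus an equivalent diagram of finite simplicial sets, and Theorem~\ref{thm:decidable} applies.
\end{proof}

\begin{example}[Smooth actions]
A closed smooth $G$-manifold is a finite $G$-CW complex \cite{Illman83}. Theorem~\ref{thm:groups}(i) therefore applies to every representation sphere. It also applies to every homogeneous space $L/K$ of a compact Lie group $L\supset G$. Its fixed-point components are homogeneous spaces of compact connected groups, and these have finite covers that are simple spaces. Such examples have empty, disconnected and toral fixed-point sets, which is the reason for the generality of Definition~\ref{def:tame}.
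\end{example}

\subsection{Stratified polyhedra}
Let $L$ be a finite simplicial set with a map to the nerve of a finite poset $P$. Its realization is stratified over $P$. The simplicial mapping spaces
\[
 \Hol_\sigma(L)=\underline{\Hom}_{P}(\Delta^\sigma,L)\qquad(\sigma\in\sd(P))
\]
form a computable diagram $\Hol(L)$ on $\sd(P)^{\op}$. We use the following results of Douteau and Waas \cite{Douteau21,DouteauWaas}. The space $\Hol_\sigma(L)$ is weakly equivalent to the preimage in $|L|$ of the barycentre of $\sigma$. It models a stratum when $\sigma$ is a vertex, and a generalized homotopy link otherwise. If $|L|$ and $|L'|$ are conically stratified, the stratified homotopy classes of maps $|L|\to|L'|$ over $P$ correspond bijectively to $\pi_0\Map(\Hol(L),\Hol(L'))$.

\begin{theorem}[Stratified spaces]\label{thm:stratified}
Let $|L|$ and $|L'|$ be conically stratified as above, with tame strata and tame generalized homotopy links. The group of stratified homotopy classes of stratified self-equivalences of $|L|$ has a subgroup of finite index isomorphic to an arithmetic group. Given $L$, $L'$ and a common exponent, an algorithm decides whether $|L|$ and $|L'|$ are stratified homotopy equivalent. The exponent is not needed if the fundamental groups of the strata and links are finite.
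\end{theorem}
\begin{proof}
The values of $\Hol(L)$ have the homotopy types of complexes of dimension at most $\dim L$. The normalized bar resolution therefore gives a cell structure of dimension at most $\dim L+|P|$, where $|P|$ is the number of elements of $P$. Apply Lemma~\ref{lem:truncation} and Theorems~\ref{thm:arithmetic} and~\ref{thm:decidable}, with $B=*$.
\end{proof}

The same proof applies to any diagram of tame finite complexes on a finite poset.

\begin{example}[A tubular square]
Golub \cite{Golub26} computes the pointed rational automorphism group of the tubular-neighbourhood square of $S^3\subset S^7$. It is $(\Q^\times)^2$, and is detected by the actions on $H^3$ of the tubular neighbourhood and of the exterior. An integral self-equivalence acts on both groups by a sign. By Theorem~\ref{thm:rational} and Lemma~\ref{lem:truncation}, rationalization has finite kernel. Hence the group of pointed self-equivalences of this square is finite.
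\end{example}

\begin{remark}[Limits of the theory]
Virtual nilpotence cannot be replaced by polycyclicity of the fundamental groups. The automorphism group of the diagram $*\to K(\Gamma,1)$ is $\Aut(\Gamma)$, and there are polycyclic groups $\Gamma$ for which it has no arithmetic subgroup of finite index \cite{BauesGrunewald06}. Theorem~\ref{thm:decidable} also depends on asking for equivalences: the extension problem for maps into a simply connected finite complex is undecidable \cite{CKMVW14b}.
\end{remark}

\end{document}
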